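# Compactness of Einstein–Dirac manifolds without curvature assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maalaoui and Martino proved a compactness theorem for the Einstein–Dirac equations on a fixed manifold of dimension 3 or 4, assuming a differential inequality for the scalar curvature. We remove that assumption, let the manifold vary, and treat every dimension. Noncollapsed solutions subconverge smoothly away from a set of codimension four. In dimension three the curvature obeys a universal bound. In dimension four we prove an a priori Ricci bound, finiteness of diffeomorphism types, smoothness of the limit orbifold, and an energy identity.

## 1. Introduction

An *Einstein–Dirac manifold* [KF] is a closed connected Riemannian spin manifold $(M^n,g)$, $n\ge3$, with a spinor $\psi$ and a number $\lambda>0$ such that
$$
\mathrm{Ric}-\tfrac12R_g\,g=T,\qquad D\psi=\lambda\psi,\qquad T(X,Y)=-\tfrac14\langle X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi\rangle. \tag{1}
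$$
These are the critical points of $E=\int_M (R_g+\langle D\psi,\psi\rangle-\lambda|\psi|^2)$. A solution satisfies $R_g=\lambda|\psi|^2/(n-2)$ and $E=\int R_g$.

### Previous results

To my knowledge, the best compactness theorem for (1) is that of Maalaoui and Martino [MM, Theorem 1.1]. They fix $M$ and $\lambda$, take $n\in\{3,4\}$, and assume $E=c>0$, a diameter bound, and
$$
-\Delta R_g\ge-KR_g. \tag{K}
$$
For $n=3$ they obtain smooth compactness. For $n=4$ they obtain smooth convergence away from finitely many orbifold points, Ricci-flat bubbles, and an inequality for $\int|\mathrm{Rm}|^2$. Condition (K) amounts to assuming $|\nabla\psi|\le C|\psi|$, which bounds the Ricci curvature.

Codimension-four regularity is known for bounded Ricci curvature [CN, JN], for bounded Bakry–Émery curvature with a Lipschitz potential [ZZ], and for Ricci flows with bounded scalar curvature [Bam]. These results do not apply directly to (1), where $\mathrm{Ric}$ contains the uncontrolled term $\nabla\psi$. The theory of Kato limits [CMT1, CMT2], which we use, gives neither smoothness nor codimension four. The recent paper [CCZ] treats Dirac systems over degenerating Einstein manifolds, where the spinor does not act back on the metric.

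### New results

Put $\phi=\psi/\sqrt{4(n-2)\lambda}$. Then (1) becomes
$$
\mathrm{Ric}(X,Y)=2\lambda^2|\phi|^2g(X,Y)-(n-2)\lambda\langle X\cdot\nabla_Y\phi+Y\cdot\nabla_X\phi,\phi\rangle,\qquad D\phi=\lambda\phi. \tag{2}
$$
This system is invariant under *rescaling by $t$*, that is, $(g,\phi,\lambda)\mapsto(t^{-2}g,\phi,t\lambda)$. The curvature scale
$$
\rho(x)=\sup\{r\le1/\lambda:\ |\mathrm{Rm}|\le r^{-2}\text{ on }B(x,r)\}
$$
is a 1-Lipschitz function. Let $\mathcal M(n,\kappa)$ be the class of all pointed Einstein–Dirac $n$-manifolds $(M,p)$ with
$$
0<\lambda\le1,\qquad \operatorname{vol}B(p,1)\ge\kappa>0.
$$
Nothing is assumed about curvature, topology or diameter.

**Theorem A (all dimensions).**

(a) For $0<q<4$, every member of $\mathcal M(n,\kappa)$ satisfies
$$
\int_{B(p,1)}\big(\rho^{-q}+|\mathrm{Rm}|^{q/2}+|\mathrm{Ric}|^q+|\nabla\phi|^q\big)\le C(n,\kappa,q).
$$

(b) Every sequence in $\mathcal M(n,\kappa)$ subconverges in the pointed Gromov–Hausdorff sense, with convergence of volume, to a space $X=\mathcal R\sqcup\mathcal S$. The set $\mathcal S$ is closed, and its bounded subsets have Minkowski dimension at most $n-4$. The set $\mathcal R$ is a smooth spin manifold, on which $(g_i,\phi_i,\lambda_i)$ converges in $C^\infty_{\rm loc}$ to a solution of (2) with $\lambda\ge0$.

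Smooth convergence is meant in the Cheeger–Gromov sense, with spinor bundles identified as in [BG].

**Theorem B (dimension three).** Every Einstein–Dirac 3-manifold satisfies
$$
|\nabla^k\mathrm{Rm}|\le C_k\lambda^{k+2},\qquad|\nabla^k\phi|\le C_k\lambda^k\qquad(k\ge0),
$$
where $C_k$ depends only on $k$.

**Theorem C (dimension four).**

(a) Every member of $\mathcal M(4,\kappa)$ satisfies $|\nabla\phi|\le C(\kappa)$ and $|\mathrm{Ric}|\le C(\kappa)\lambda$ on $B(p,1)$.

For the members of diameter at most $d_0$, the following also hold.

(b) We have $\int_M|\mathrm{Rm}|^2\le C(\kappa,d_0)$, and only finitely many diffeomorphism types occur.

(c) Every limit $X$ is a compact orbifold with finitely many singular points. Both $g_\infty$ and $\phi_\infty$ extend smoothly over them in orbifold charts.

(d) After passing to a subsequence, each singular point $x$ carries a finite tree of Ricci-flat asymptotically locally Euclidean (ALE) orbifolds $Y$, obtained as rescaled limits. The leaves are smooth and nonflat, and
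$$
\lim_i\int_{M_i}|\mathrm{Rm}|^2=\int_X|\mathrm{Rm}|^2+\sum_Y\int_Y|\mathrm{Rm}|^2.
$$
On each $Y$ over $x$, the spinors converge to a parallel spinor of length $|\phi_\infty(x)|$. If $\phi_\infty(x)\ne0$, all these $Y$ are hyperkähler.

**Corollary D.** Fix $n\ge3$ and $\lambda,c,d_0>0$. After one fixed rescaling, the theorems above apply to all solutions of (1) with $E\ge c$ and diameter at most $d_0$, and the limit spinor is not identically zero. In particular, [MM, Theorem 1.1] holds without (K) and without fixing $M$.

Some noncollapsing hypothesis is necessary: the quotients $S^3/\mathbb Z_k$, with $\mathbb Z_k\subset SU(2)$, carry Killing spinors solving (1). I do not prove the endpoint $L^2$ curvature bound for $n\ge5$.

The starting point is that $|\mathrm{Ric}|^2$ is controlled by the Laplacian of a bounded function. This replaces a Ricci bound in comparison geometry (§2) and in the slicing method of Cheeger and Naber (§4). Theorem C(a) needs a separate argument, based on neck estimates and a vanishing theorem on the bubbles (§§6–7).

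We write $\Delta=\operatorname{tr}\nabla^2$, $\operatorname{avg}_B$ for the average over $B$, and $\theta(x,r)=\operatorname{vol}B(x,r)/(\omega_nr^n)$. The symbol $*$ denotes a universal real-multilinear contraction. We pass to subsequences freely.

## 2. A priori estimates

Let $w=|\phi|^2$. Since $R_g=4\lambda^2w$, the Lichnerowicz formula gives
$$
\tfrac12\Delta w=|\nabla\phi|^2-\lambda^2w(1-w). \tag{3}
$$
As in [MM], the maximum principle yields $w\le1$. Since $\lambda|\phi|^2=\langle D\phi,\phi\rangle$, equation (2) has the form $\mathrm{Ric}=\lambda\,\phi*\nabla\phi$. Hence
$$
|\phi|\le1,\qquad|\mathrm{Ric}|\le C\lambda|\nabla\phi|,\qquad|\nabla\phi|^2\le\tfrac12\Delta w+\tfrac14\lambda^2. \tag{4}
$$

**Lemma 1.** For every $k\ge0$, $\ \rho^{k+2}|\nabla^k\mathrm{Rm}|+\rho^k|\nabla^k\phi|\le C(n,k)$.

*Proof.* Rescale so that $\rho(x)=1$; then $\lambda\le1$. Pull back the solution by $\exp_x$. On a ball of definite size, the pulled-back metric has harmonic coordinates with uniform $C^{1,\alpha}$ bounds. Trivialize the spinor bundle using the Gram–Schmidt frame.

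Suppose $g$ is bounded in $C^{j,\alpha}$, $j\ge1$. The Dirac equation is a first-order elliptic system with leading coefficients in $C^{j,\alpha}$ and lower coefficients in $C^{j-1,\alpha}$. Since $|\phi|\le1$, Schauder estimates bound $\phi$ in $C^{j,\alpha}$ on a smaller ball. Then (2) bounds $\mathrm{Ric}$ in $C^{j-1,\alpha}$. The equation
$$
g^{ab}\partial_a\partial_bg_{cd}=-2\mathrm{Ric}_{cd}+Q_{cd}(g,\partial g), \tag{5}
$$
with $Q$ quadratic in $\partial g$, now bounds $g$ in $C^{j+1,\alpha}$. Induction on $j$ finishes the proof. ∎

**Proof of Theorem B.** Let $P=\max|\mathrm{Rm}|$. If $P\ge\lambda^2$, then $\rho\ge P^{-1/2}$ everywhere. In dimension three $|\mathrm{Rm}|\le C|\mathrm{Ric}|$, so (4) and Lemma 1 give $P\le C\lambda P^{1/2}$. Thus $P\le C\lambda^2$ in all cases. So $\rho\ge c/\lambda$, and Lemma 1 applies. ∎

Let $P_s$ be the heat semigroup. By (4),
$$
\int_0^tP_s|\nabla\phi|^2\,ds\le\tfrac12(P_tw-w)+\tfrac14\lambda^2t\le\tfrac12+\tfrac14\lambda^2t.
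$$
Cauchy–Schwarz then gives the Kato bound
$$
\sup_M\int_0^tP_s|\mathrm{Ric}|\,ds\le C(n)\lambda\sqrt t\qquad(\lambda^2t\le1). \tag{6}
$$

The next lemma uses the time-change idea of [CMT2], with an explicit conformal factor.

**Lemma 2.** With $C=C(n)$,
$$
\theta(x,r)\le e^{C\lambda r}\theta(x,s)\qquad(0<s\le r). \tag{7}
$$
Moreover, if $\lambda r\le1$ and $B_r=B(x,r)$, then:

1. $\operatorname{avg}_{B_r}|f-\operatorname{avg}_{B_r}f|^2\le Cr^2\operatorname{avg}_{B_{2r}}|\nabla f|^2$ for Lipschitz $f$.
2. If $h$ is harmonic on $B_{4r}$, then $\sup_{B_r}|\nabla h|\le Cr^{-1}\sup_{B_{4r}}|h|$ and $\sup_{B_r}|\nabla h|^2\le C\operatorname{avg}_{B_{4r}}|\nabla h|^2$.
3. There is a cutoff $0\le\eta\le1$, equal to $1$ on $B_r$ and supported in $B_{3r}$, with $r|\nabla\eta|+r^2|\Delta\eta|\le C$.
4. $\operatorname{avg}_{B_r}|\mathrm{Ric}|^2\le C\lambda^2r^{-2}$.

*Proof.* For $0<\varepsilon\le1/(8n)$ set
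$$
f=-\varepsilon w,\qquad \bar g=e^{2f}g,\qquad \bar m=e^{2f}dv_g,\qquad N=n+8n^2\varepsilon.
$$
The weighted Laplacian of $(M,\bar g,\bar m)$ is $e^{-2f}\Delta$. By the conformal change formulas, its $N$-Bakry–Émery tensor is
$$
\overline{\mathrm{Ric}}_N=\mathrm{Ric}-(\Delta f)g-\Big(n-2+\frac{(n-2)^2}{N-n}\Big)df\otimes df.
$$
Using (4) and $|df|^2\le4\varepsilon^2|\nabla\phi|^2$, we get
$$
\overline{\mathrm{Ric}}_N\ge\big(\varepsilon|\nabla\phi|^2-C\lambda|\nabla\phi|-\lambda^2\big)g\ge-C\lambda^2\varepsilon^{-1}\bar g. \tag{8}
$$
The distances satisfy $e^{-\varepsilon}d\le\bar d\le d$.

Suppose $r\le r_0:=1/(8n\lambda)$, and take $\varepsilon=\lambda r$. The weighted Bishop–Gromov inequality gives (7) for $s\in[r/2,r]$. Iterating over dyadic scales gives it for all $s\le r$, because the errors form a geometric series. For $r>r_0$, take $\varepsilon=1/(8n)$. Then $\operatorname{vol}B_r\le e^{C\lambda r}\operatorname{vol}B_{r_0}$, which gives the remaining cases.

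Keep $\varepsilon=1/(8n)$. Under (8), the weighted manifold satisfies the Poincaré, mean value and Cheng–Yau inequalities (see [J]) and has good cutoff functions [MN, Lemma 3.1]. Its harmonic functions are those of $g$. This proves items 1–3. Item 4 follows by integrating the last inequality of (4) against $\eta$. ∎

## 3. Limit spaces

By (7), every sequence in $\mathcal M(n,\kappa)$ subconverges to a pointed proper length space $X$. On bounded sets, the volume ratios at scales at most $1$ are bounded above and below.

Call a sequence *null* if $\lambda_i\to0$ and $\inf_{R>0}\liminf_i\theta(p_i,R)>0$. Call its limit a *model*. Rescaling a sequence in $\mathcal M(n,\kappa)$ by $t_i\to0$, at points within bounded distance of $p_i$, produces a null sequence. By diagonal arguments, tangent cones of limits and tangent cones at infinity of models are models.

Along a sequence, "$f_i\to c$ in $L^1_{\rm loc}$" means $\int_{B(p_i,R)}|f_i-c|\to0$ for every $R$. For a map $u=(u^1,\dots,u^k)$, put $G(u)=(\langle\nabla u^a,\nabla u^b\rangle)_{a,b}$. We use three known facts.

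**(F1)** [CMT1, Theorem A]. For noncollapsed limits of closed manifolds satisfying a uniform bound (6), volumes of balls converge to their $\mathcal H^n$-measures. All tangent cones are metric cones, and at almost every point they are Euclidean. The points at which no tangent cone splits off $\mathbb R^{k+1}$ form a set of Hausdorff dimension at most $k$.

**(F2)** Taking $\varepsilon=\lambda_i$ in (8) shows that a model, with the measure $\mathcal H^n$, is a limit of $\mathrm{RCD}(-C\lambda_i,n+C\lambda_i)$ spaces. It is therefore $\mathrm{RCD}(0,n)$ and satisfies the Bishop–Gromov and Poincaré inequalities. If $\theta(x,\cdot)$ is constant, it is a metric cone with vertex $x$ [DG]. For $j\ge3$, the cross-section of an $\mathrm{RCD}(0,j)$ cone is $\mathrm{RCD}(j-2,j-1)$, hence connected [Ke].

**(F3)** If a model splits off $\mathbb R^k$, there are $R_i\to\infty$ and harmonic maps $u_i:B(p_i,R_i)\to\mathbb R^k$ with $u_i(p_i)=0$ and $G(u_i)\to I$ in $L^1_{\rm loc}$ [BPS, §1.3]. Conversely, along a null sequence such maps subconverge locally uniformly to a harmonic map with $G=I$ [AH]. That map is the projection of an isometric splitting $X=\mathbb R^k\times Z$ [ABS].

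The results in (F3) concern RCD spaces. They apply here because the weighted manifolds in (F2) have the same harmonic functions as $g_i$, and their conformal factors tend uniformly to $1$.

We may assume that $\rho_i$ converges locally uniformly to some $\rho_\infty:X\to[0,\infty]$. Define
$$
\mathcal R=\{\rho_\infty>0\},\qquad\mathcal S=\{\rho_\infty=0\}.
$$
Lemma 1, noncollapsing and the Cheeger–Gromov theorem give smooth convergence of the metrics on $\mathcal R$. A compact smooth subdomain has finitely many orientations and spin structures. So along a diagonal subsequence the pulled-back spin structures agree, and by Lemma 1 the spinors converge smoothly too. The limit solves (2). In a model, $\mathcal R$ is Ricci-flat.

We will use the following observation twice.

**(Z)** A null sequence with $\rho(p_i)=1$ cannot have a limit that is everywhere regular and flat.

Indeed, smooth convergence and $\lambda_i\to0$ would force $\rho(p_i)\to\infty$.

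**Lemma 3.** There is $\varepsilon_0(n)>0$ such that $\lambda r\le\varepsilon_0$ and $\theta(x,r)\ge1-\varepsilon_0$ imply $\rho(x)\ge\varepsilon_0r$.

*Proof.* We follow Anderson [An]. Take counterexamples with $r=1$ and $\varepsilon_i\to0$. Let $y_i\in B(x_i,\sqrt{\varepsilon_i})$ minimize $\rho(y)/(\sqrt{\varepsilon_i}-d(x_i,y))$. The minimum tends to $0$. After rescaling by $\rho(y_i)$, we have $\rho\ge1/2$ on balls about $y_i$ whose radii tend to infinity. The limit is therefore smooth, complete and Ricci-flat. By (7) its volume ratios are at least $1$, so it is $\mathbb R^n$. This contradicts (Z). ∎

By (7) and (F1), the density $\Theta(x)=\lim_{r\to0}\theta(x,r)\le1$ exists on every limit. It equals the volume ratio of each tangent cone at $x$. Lemma 3 gives
$$
\mathcal R=\{\Theta=1\}.
$$
In particular, $\mathcal R$ is dense and invariant under the isometries of $X$.

## 4. Excluding codimension two

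**Proposition 4.** A model of the form $\mathbb R^{n-2}\times Z$ has no singular points.

The strategy and the Jacobians $J_\ell$ below are due to Cheeger and Naber [CN]. Their theorems assume a pointwise Ricci bound, so we give a full proof.

Put $k=n-2$. Fix a null sequence converging to the model, and maps $u_i$ as in (F3). By Lemma 2, $|\nabla u_i|$ is bounded on bounded sets. Also $|\mathrm{Ric}|\to0$ in $L^1_{\rm loc}$ along every null sequence.

For harmonic maps, Bochner's formula reads
$$
\Delta G_{ab}=2\langle\nabla^2u^a,\nabla^2u^b\rangle+2\mathrm{Ric}(\nabla u^a,\nabla u^b). \tag{9}
$$
Integrating it against the cutoffs of Lemma 2 proves the following.

**(H)** Along a null sequence, harmonic functions $h_i$ with locally bounded gradients have Hessians bounded in $L^2_{\rm loc}$. If also $|\nabla h_i|^2\to1$ in $L^1_{\rm loc}$, the Hessians tend to $0$ in $L^2_{\rm loc}$.

### Jacobians

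For $1\le\ell\le k$ let $J_\ell(u)=|du^1\wedge\dots\wedge du^\ell|$. Kato's inequality $\Delta|\omega|\ge-|\nabla^*\nabla\omega|$ and the identity $\nabla^*\nabla du^a=-\mathrm{Ric}(du^a)$ give, in the sense of distributions on $B(p_i,10)$,
$$
\Delta J_\ell(u_i)\ge-F_i,\qquad F_i=C\big(|\nabla^2u_i|^2+|\mathrm{Ric}|\big).
$$
Thus $\Delta J_\ell$ is a Radon measure. For a cutoff $\eta$, its total variation satisfies
$$
\int\eta\,d|\Delta J_\ell|\le\int(J_\ell-1)\Delta\eta+2\int\eta F_i.
$$
By (H),
$$
\mu_i:=\sum_\ell|\Delta J_\ell(u_i)|\big(B(p_i,3)\big)\to0.
$$
Choose $\delta_i>0$ with $\delta_i\to0$ and $\mu_i/\delta_i\to0$. For $x\in B(p_i,1)$ and $r\le1$, consider the condition
$$
r^2\,|\Delta J_\ell(u_i)|\big(B(x,r)\big)\le\delta_i\int_{B(x,r)}J_\ell(u_i)\qquad\text{for all }\ell\le k. \tag{10}
$$
It is invariant under rescaling. It is also invariant under $u_i\mapsto Au_i$ for invertible lower triangular $A$.

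### Transformations

The matrix $\operatorname{avg}_{B(x,r)}G(u_i)$ is positive definite, by unique continuation. Let $A_r=A_{x,r}$ be the lower triangular matrix with positive diagonal for which $\operatorname{avg}_{B(x,r)}G(A_ru_i)=I$. Set
$$
e_i(x,r)=\operatorname{avg}_{B(x,2r)}|G(A_ru_i)-I|.
$$
This is continuous in $r$. The matrix $A_rA_{r'}^{-1}$ is the Cholesky factor of $\operatorname{avg}_{B(x,r')}G(A_ru_i)$. So when $e_i(x,r)$ is small, volume doubling gives
$$
\|A_rA_{r'}^{-1}-I\|\le Ce_i(x,r)\qquad(r\le r'\le2r). \tag{11}
$$

**Lemma 5.** Let $x_i\in B(p_i,1)$ and $s_i\in(0,1]$. If (10) holds at $x_i$ for all $r\in[s_i,1]$, then $\sup_{r\in[s_i,1]}e_i(x_i,r)\to0$.

*Proof.* Suppose not. For fixed $r_0>0$ we have $e_i(x_i,\cdot)\to0$ uniformly on $[r_0,1]$. Hence, for any sufficiently small fixed $\varepsilon>0$, there are $r_i\ge s_i$ with
$$
r_i\to0,\qquad e_i(x_i,r_i)=\varepsilon,\qquad e_i(x_i,\cdot)\le\varepsilon\ \text{ on }[r_i,1].
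$$
Rescale by $r_i$, write $B_R$ for the new balls about $x_i$, and put $v_i=r_i^{-1}A_{r_i}(u_i-u_i(x_i))$. Then $\operatorname{avg}_{B_1}G(v_i)=I$.

Iterating (11) and using Lemma 2 gives $\sup_{B_R}|\nabla v_i|\le CR^{C\varepsilon}$ for fixed $R\ge1$ and large $i$. We take $\varepsilon$ so small that all $G_{ab}(v_i)$ and $J_\ell(v_i)$ are bounded by $CR^{1/2}$ on $B_R$. By (10), $|\Delta J_\ell(v_i)|(B_R)\to0$.

*Claim.* Let $f_i$ be locally Lipschitz. Suppose that, for every $R\ge1$, we have $\limsup_i\sup_{B_R}|f_i|\le CR^{1/2}$ and $|\Delta f_i|(B_R)\to0$. Then $f_i$ subconverges to a constant in $L^1_{\rm loc}$.

To prove it, let $h_i$ be harmonic on $B_R$ with $f_i-h_i\in W_0^{1,2}(B_R)$. Then $|h_i|\le CR^{1/2}$, and
$$
\int_{B_R}|\nabla(f_i-h_i)|^2\le CR^{1/2}|\Delta f_i|(B_R)\to0,\qquad\sup_{B_{R/4}}|\nabla h_i|\le CR^{-1/2}.
$$
Letting $i\to\infty$ and then $R\to\infty$ shows that $\nabla f_i\to0$ in $L^2_{\rm loc}$. The Poincaré inequality proves the claim.

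We now show by induction on $\ell$ that $G_{ab}(v_i)\to\delta_{ab}$ in $L^1_{\rm loc}$ for all $a\le\ell$ and all $b$. Assume this for $\ell-1$. Since $J_\ell^2=\det(G_{ab})_{a,b\le\ell}$, we have $J_\ell^2-G_{\ell\ell}\to0$. By the claim $J_\ell$ tends to a constant, hence so does $G_{\ell\ell}$. The normalization on $B_1$ forces $G_{\ell\ell}\to1$.

By (H), $\nabla^2v_i^\ell\to0$ in $L^2_{\rm loc}$, while the other Hessians stay bounded. So (9) gives $\Delta G_{\ell b}\to0$ in $L^1_{\rm loc}$. The claim and the normalization give $G_{\ell b}\to\delta_{\ell b}$, completing the induction.

Therefore $e_i(x_i,r_i)\to0$, a contradiction. ∎

### Good level sets

Let $\mathcal B_i$ be the set of $x\in B(p_i,1)$ at which (10) fails for some $r\in(0,1]$.

**Lemma 6.** The outer Lebesgue measure of $u_i(\mathcal B_i)\subset\mathbb R^k$ tends to $0$.

*Proof.* For $x\in\mathcal B_i$, choose $t=t_x$ such that (10) fails at radius $t$, for some index $\ell$, and holds on $[2t,1]$. Since $\mu_i/\delta_i\to0$ and $J_\ell\to1$ in $L^1_{\rm loc}$, we have $\sup_xt_x\to0$.

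Lemma 5 holds for arbitrary sequences of points, so $e_i(x,\cdot)\to0$ on $[2t_x,1]$ uniformly in $x$. Put $A=A_{x,2t}$. By (11) and Lemma 2, for large $i$,
$$
|\nabla(Au_i)|\le C\ \text{ on }B(x,5t),\qquad\operatorname{avg}_{B(x,t)}J_k(Au_i)\ge\tfrac12.
$$
Also $J_k(u_i)\le CJ_\ell(u_i)$. Using noncollapsing and the failure of (10), we obtain
$$
|u_i(B(x,5t))|\le\frac{Ct^{n-2}}{\det A}\le\frac C{t^2}\int_{B(x,t)}J_k(u_i)\le\frac C{\delta_i}|\Delta J_\ell(u_i)|\big(B(x,t)\big).
$$
The Vitali covering lemma gives $|u_i(\mathcal B_i)|\le C\mu_i/\delta_i\to0$. ∎

**Proof of Proposition 4.** We first note a property of level sets.

**(L)** If harmonic maps converge to the projection of a model $\mathbb R^k\times Z$, and $c_i\to0$ in $\mathbb R^k$, then every point of $\{0\}\times Z$ is a limit of points in their $c_i$-level sets.

At regular points this follows from smooth convergence and the implicit function theorem. Regular points are dense in $\{0\}\times Z$, because $\mathcal R$ is dense and translation invariant. This proves (L).

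Suppose the model has a singular point, and take it as the base point. By Lemma 6, choose $c_i\to0$ outside $u_i(\mathcal B_i)$. Let $y_i$ minimize $\rho(y)/(1-d(p_i,y))$ on $u_i^{-1}(c_i)\cap B(p_i,1)$. By (L), the minimum tends to $0$.

Rescale by $r_i=\rho(y_i)$ at $y_i$, and put $v_i=r_i^{-1}A_{y_i,r_i}(u_i-c_i)$. Since $y_i\notin\mathcal B_i$, Lemma 5 and (11) give $G(v_i)\to I$ in $L^1_{\rm loc}$. By (F3), the new limit is $\mathbb R^{n-2}\times Z'$, and $v_i$ converges to its projection.

By the choice of $y_i$, we have $\rho\ge1/2$ on any bounded part of $v_i^{-1}(0)$ for large $i$. By (L), every point of $\{0\}\times Z'$ is regular. By translation invariance, the whole limit is regular. It is a Ricci-flat product of $\mathbb R^{n-2}$ and a surface, hence flat. This contradicts (Z). ∎

## 5. Proof of Theorem A

By Theorem B we may assume $n\ge4$.

Consider a model $\mathbb R^{n-3}\times C(Z)$. Away from $\mathbb R^{n-3}\times\{\text{vertex}\}$, its tangent cones split off $\mathbb R^{n-2}$. By Proposition 4 these points are regular. So $Z$ is a closed connected smooth surface of curvature $1$. It is orientable, because $\mathcal R$ is spin. Hence $Z=S^2$, and we have shown:
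$$
\text{a conical model that splits off }\mathbb R^{n-3}\text{ is }\mathbb R^n. \tag{12}
$$
By (F1), $\dim_{\mathcal H}\mathcal S\le n-4$ in every limit.

We make this quantitative by a covering argument of Almgren type. Fix $s\in(n-4,n)$. By (7), there is $\kappa'>0$ with $\theta(x,r)\ge\kappa'$ for all $x\in B(p,2)$ and $r\le1$.

*Claim.* There is $\delta=\delta(n,\kappa',s)\in(0,1)$ with the following property. If $\lambda\le\delta$ and $\theta(x,r)\ge\kappa'$ for $r\le1/\delta$, then $\{\rho\le\delta\}\cap B(x,1)$ is covered by finitely many balls with $\sum r_j^s\le1/2$.

Otherwise, counterexamples with $\delta_i\to0$ converge to a model. There the compact set $\mathcal S\cap\bar B(x,1)$ has zero $\mathcal H^s$-measure, so it has a finite cover by open balls with $\sum r_j^s\le1/2$. Points of $B(x_i,1)$ with $\rho\le\delta_i$ accumulate only on this set. The corresponding balls in $M_i$ therefore cover them for large $i$, a contradiction.

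Now let $0<t<\delta$ and $U_t=\{\rho\le\delta t\}\cap B(p,1)$. Cover $U_t$ by at most $C(n,\kappa,s)$ balls of radius $\delta$. Whenever a ball of the cover has radius $r\ge t$, replace it by the balls given by the claim rescaled by $r$. Discard balls that miss $U_t$.

This does not increase $\sum r_j^s$, and each new radius is at most $2^{-1/s}r$. After finitely many steps all radii are less than $t$. Hence
$$
\operatorname{vol}U_t\le C\sum r_j^n\le Ct^{n-s}. \tag{13}
$$
Choosing $n-s>q$ bounds $\int_{B(p,1)}\rho^{-q}$. Lemma 1 and (4) give the rest of (a).

In a limit, $\rho_\infty\le d(\cdot,\mathcal S)$. So (13), applied on unit balls, and volume convergence give the Minkowski bound. The rest of (b) was proved in §3. ∎

## 6. Necks in dimension four

From now on $n=4$. By (12), a conical model is regular away from its vertex. Its cross-section is a connected Einstein 3-manifold of curvature $1$. So the cone is $\mathbb R^4/\Gamma$, with $\Gamma$ acting freely on $S^3$.

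Consequently every point of every limit has density $1/m$ for an integer $m$, which we call its *order*. Regular points are those of order $1$. The asymptotic volume ratio of a model is also the reciprocal of an integer.

Let $x_i\to x$, where $x$ has order $m\ge2$. Define
$$
a(y)=\inf\{t>0:\theta(y,t)\le(m-\tfrac12)^{-1}\},\qquad a_i=a(x_i),\qquad r=d(x_i,\cdot).
$$
Then $a_i>0$, and $a_i\to0$ by volume convergence. The following properties hold.

**(N1)** After rescaling by $a_i$, the limit of $x_i$ has order less than $m$.

This is immediate from the definition of $a_i$.

**(N2)** If $a_i\ll t_i\ll1$, every limit of the rescalings by $t_i$ is a flat cone with vertex $\lim x_i$.

Indeed, by (7) all volume ratios at the base point lie in $[1/m,(m-\frac12)^{-1}]$. Their limits at zero and at infinity are reciprocals of integers, so both equal $1/m$. Now apply (F2).

**(N3)** There is $L>1$ such that, for large $i$, we have $\rho\ge r/2$ on the *neck* $\{La_i\le r\le1/L\}$. Moreover, any two neck points with $r=t$ are joined by a path of length at most $4t$ in $\{t/2\le r\le2t\}$.

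If this failed for every $L$, it would fail at some scales $a_i\ll t_i\ll1$, contradicting (N2).

By (N3), singular points of limits are isolated. Also, the limit at scale $a_i$ is regular outside a compact set, so it has finitely many singular points.

In the next lemma, $D$ is the Dirac operator twisted by a fixed tensor or spinor bundle, and $S$ is the spinor bundle. Constants may depend on the sequence, but not on $i$.

**Lemma 7.** Let $a_i\ll b_i\le1/L$, and let $\tau_i$ be twisted spinors on $N_i=\{La_i\le r\le b_i\}$. Let $W_i=c_ir^\alpha+c_i'r^\beta$, where $c_i,c_i'>0$ and $-3<\alpha<\beta<0$. Assume that:

1. $r|D\tau_i|\le CW_i$ on $N_i$;
2. for every $K$, $|\tau_i|\le C_KW_i$ on the parts of $N_i$ where $r\le Ka_i$ or $r\ge b_i/K$.

Then $|\tau_i|\le C'W_i$ on $N_i$.

If the $\tau_i$ are sections of $S\otimes T^*M$ with $|\sum_ae_a\cdot\tau_i(e_a)|\le CW_i$, the same holds for $-4<\alpha<\beta<0$.

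*Proof.* Suppose $K_i=\max|\tau_i|/W_i\to\infty$, with the maximum attained at radius $t_i$. By assumption 2, $a_i\ll t_i\ll b_i$. Rescale by $t_i$ and normalize $\tau_i$ to have length $1$ at the maximum point.

By (N2), assumption 1 and interior $W^{1,p}$ estimates, we obtain a nonzero limit on a punctured flat cone. Its lift to $\mathbb R^4\setminus\{0\}$ satisfies
$$
D\tau=0,\qquad|\tau(y)|\le\max(|y|^\alpha,|y|^\beta).
$$
The components of $\tau$ are harmonic. The coefficient of a spherical harmonic of degree $l$ has the form $A|y|^l+B|y|^{-2-l}$. The bound forces $A=0$, and forces $B=0$ unless $-2-l\in[\alpha,\beta]$. Each homogeneous part solves the Dirac equation. A term $|y|^{-2}\xi$ does so only if $\xi=0$. This is a contradiction when $\alpha>-3$.

In the second case only degree $-3$ remains. The Dirac equation then gives $\tau(e_a)=|y|^{-4}y\cdot\xi_a$ for constant spinors $\xi_a$. The extra hypothesis gives $\sum_ae_a\cdot y\cdot\xi_a=0$ for all $y$. Put $\xi=\sum_ae_a\cdot\xi_a$. Taking $y=e_j$ yields $\xi_j=-\frac12e_j\cdot\xi$. Therefore $\xi=\sum_je_j\cdot\xi_j=2\xi$. So all $\xi_j$ vanish, again a contradiction. ∎

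Put $\gamma_i=r^{1/2}+(a_i/r)^{1/2}$. We claim that, on the neck,
$$
|\mathrm{Rm}|\le Cr^{-2}\gamma_i. \tag{14}
$$
Regard $\mathrm{Rm}$ as a $\Lambda^2$-valued form. On such forms $d^\nabla+\delta^\nabla$ is a twisted Dirac operator. The Bianchi identities, (2), Lemma 1 and (N3) give
$$
|(d^\nabla+\delta^\nabla)\mathrm{Rm}|\le C|\nabla\mathrm{Ric}|\le Cr^{-2},\qquad|\mathrm{Rm}|\le4r^{-2}.
$$
So Lemma 7 applies with $b_i=1/L$ and $W_i=r^{-2}\gamma_i$, proving (14).

## 7. Proof of Theorem C(a)

By (4), it suffices to bound $\nabla\phi$. Suppose there is no bound. Choose $x_i\in B(p_i,2)$ maximizing $(2-d(p_i,\cdot))|\nabla\phi_i|$, with maximum $H_i\to\infty$. Rescale at $x_i$ by $(2-d(p_i,x_i))H_i^{-1/2}$. This gives a null sequence in which
$$
Q_i:=|\nabla\phi_i|(x_i)=H_i^{1/2}\to\infty.
$$
Put $\sigma_i=\nabla\phi_i/Q_i$. By the choice of $x_i$ and Lemma 1, the sequence has the following property.

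**(P)** We have $|\sigma_i|(x_i)=1$, and $|\sigma_i|\le2$ on balls about $x_i$ whose radii tend to infinity. Moreover $\lambda_i/Q_i\to0$, and $\sigma_i\to0$ locally uniformly on the regular set of the limit.

We always compute $Q_i$ in the current metric. Thus $|\sigma_i|$ and $\lambda_i/Q_i$ are unchanged by rescaling.

Among all convergent null sequences with (P), choose one for which the order $m$ of $x=\lim x_i$ is least. Since $|\sigma_i|(x_i)=1$, the point $x$ is singular, so §6 applies. We will show that (P) still holds after rescaling by $a_i$. By (N1), this contradicts the minimality of $m$.

The Ricci identity for spinors gives $(D\nabla\phi)(X)=\nabla_XD\phi+\frac12\mathrm{Ric}(X)\cdot\phi$. Since $\mathrm{Ric}=\lambda\,\phi*\nabla\phi$, we obtain
$$
D\sigma_i=\lambda_i(\sigma_i+\phi_i*\phi_i*\sigma_i),\qquad\sum_ae_a\cdot\sigma_i(e_a)=\frac{\lambda_i}{Q_i}\phi_i. \tag{15}
$$

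**Step 1: decay across the neck.** Interior estimates for (15) give $|\nabla\sigma_i|\le C/r$ on the neck. Differentiating (15) and using (14),
$$
|D\nabla\sigma_i|\le C|\mathrm{Rm}|+C/r\le Cr^{-2}\gamma_i.
$$
Lemma 7 with $W_i=r^{-1}\gamma_i$ gives $|\nabla\sigma_i|\le Cr^{-1}\gamma_i$.

Integrate this along a minimizing geodesic toward $x_i$, and then along the paths in (N3). For $2La_i\le t\le s\le1/(2L)$ we get
$$
\sup_{r=t}|\sigma_i|\le\sup_{r=s}|\sigma_i|+Cs^{1/2}+C(a_i/t)^{1/2}.
$$
By (P), we can choose $s_i\to0$ so slowly that $s_i\gg a_i$ and $\sup_{r=s_i}|\sigma_i|\to0$. Hence there are $\varepsilon_i\to0$ with
$$
|\sigma_i|\le\varepsilon_i+C(a_i/r)^{1/2}\qquad(La_i\le r\le s_i).
$$

**Step 2: improved decay.** Enlarge $\varepsilon_i$, keeping $\varepsilon_i\to0$, so that $\varepsilon_i\ge\lambda_i/Q_i$ and $\varepsilon_i^2\ge a_i/s_i$. Put
$$
b_i=a_i\varepsilon_i^{-2}\le s_i,\qquad W_i=(a_i/r)^{7/2}+\varepsilon_i^{1/2}(a_i/r)^{1/4}.
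$$
On $\{La_i\le r\le b_i\}$ we have $W_i\ge\varepsilon_i$ and $|\sigma_i|\le C(a_i/r)^{1/2}$. These bounds give assumption 2 of Lemma 7. By (15),
$$
r|D\sigma_i|\le C(a_ib_i)^{1/2}\le C\varepsilon_i,\qquad\Big|\sum_ae_a\cdot\sigma_i(e_a)\Big|\le\varepsilon_i.
$$
The second part of Lemma 7 now gives $|\sigma_i|\le CW_i$.

Rescale by $a_i$ and call the limit $Y$. By (15), $\sigma_i$ converges smoothly on the regular set of $Y$ to a section $\sigma$ with
$$
D\sigma=0,\qquad\sum_ae_a\cdot\sigma(e_a)=0,\qquad|\sigma|\le C(1+r)^{-7/2}. \tag{16}
$$

**Step 3: $\sigma=0$.** Choose Lipschitz cutoffs $\zeta_j$ with compact support in the regular set of $Y$, cutting off at distance about $1/j$ from the finitely many singular points and at distance about $j$ from the base point. Balls of radius $t$ have volume at most $\omega_4t^4$. So (16) gives
$$
\int|\nabla\zeta_j||\sigma|\le C(j^{-3}+j^{-1/2}),\qquad\int|\nabla\zeta_j|^2|\sigma|^2\le C(j^{-2}+j^{-5}). \tag{17}
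$$
Split $\sigma=\sigma^++\sigma^-$ according to $S=S^+\oplus S^-$. Both parts satisfy (16). We treat $\sigma^+$; the other case is symmetric. Put $\chi_i=\phi_i^+/Q_i$, so that $\nabla\chi_i=\sigma_i^+$. There are two cases.

*Case 1: $|\chi_i(x_i)|$ is bounded.* Then $\chi_i$ converges on the regular set to a spinor $\chi$ with $\nabla\chi=\sigma^+$ and $D\chi=0$. The function $|\chi|$ is 2-Lipschitz on $Y$. Integrating (16) along minimizing geodesics to the base point shows that it is bounded.

The Lichnerowicz formula gives $\nabla^*\nabla\chi=0$. We integrate by parts, as in Witten's positive mass argument (compare [Na]):
$$
\int\zeta_j|\sigma^+|^2\le\sup|\chi|\int|\nabla\zeta_j||\sigma^+|\to0.
$$
Hence $\sigma^+=0$.

*Case 2: $|\chi_i(x_i)|\to\infty$.* Then $\chi_i/|\chi_i(x_i)|$ converges to a parallel unit section of $S^+$. A nonzero element of $\mathfrak{su}(2)$ has no kernel on $\mathbb C^2$, so $S^+$ is flat.

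Let $\Lambda^+$ denote the half of $\Lambda^2$ that acts nontrivially on $S^+$. Flatness of $S^+$ means that the curvature operator takes values in $\Lambda^-$. Being symmetric, it vanishes on $\Lambda^+$.

The twisting term in the Weitzenböck formula on $S^+\otimes T^*Y$ is $\sum_{a<b}e_ae_b\otimes R(e_a,e_b)$. It involves only the restriction of the curvature to $\Lambda^+$, so it is zero. Hence $\nabla^*\nabla\sigma^+=D^2\sigma^+=0$, and (17) gives
$$
\int|\nabla(\zeta_j\sigma^+)|^2=\int|\nabla\zeta_j|^2|\sigma^+|^2\to0.
$$
Applying the Poincaré inequality on $Y$ to $\zeta_j|\sigma^+|$ shows that $|\sigma^+|$ is constant. By (16) it is zero.

Thus $\sigma=0$, and (P) holds at scale $a_i$. This is the desired contradiction. ∎

## 8. Orbifolds and bubbles

**Proof of Theorem C(b).** With a diameter bound, (7) gives noncollapsing at every point. So part (a) bounds $\nabla\phi$ and $\mathrm{Ric}$ on all of $M$. By [CN, Theorems 1.12 and 1.13], closed 4-manifolds with bounded Ricci curvature, bounded diameter and volume bounded below have bounded $\int|\mathrm{Rm}|^2$ and finitely many diffeomorphism types. ∎

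**Proof of Theorem C(c).** The singular set is compact and discrete, hence finite. Near a singular point, (14) and Lemma 1 give
$$
|\mathrm{Rm}|\le Cr^{-3/2},\qquad|\nabla^k\mathrm{Rm}|\le C_kr^{-2-k}.
$$
We use the coordinate construction of Bando, Kasue and Nakajima [BKN]. Rescaled dyadic annuli are smoothly close to annuli in flat cones, so a punctured neighbourhood is diffeomorphic to $(0,1)\times S^3/\Gamma$. Pass to its universal cover.

On the annulus $r\sim2^{-j}$, rescaled to unit size, interpolation gives $|\mathrm{Rm}|+|\nabla\mathrm{Rm}|\le C2^{-j/4}$. In normal charts of fixed size, the metric is therefore $O(2^{-j/4})$-close in $C^1$ to the Euclidean metric. The transition maps are equally close in $C^2$ to Euclidean motions.

The annulus is simply connected. So after composing the charts with Euclidean motions, the transition maps are equally close to the identity, and a partition of unity patches the charts. Patching consecutive annuli in the same way gives coordinates $y$ on a punctured ball with
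$$
|g_{ab}-\delta_{ab}|+|y||\partial g_{ab}|\le C|y|^{1/4}.
$$

Thus $g$ extends as a $W^{1,5}$ metric, and we may pass to harmonic coordinates. A point has zero capacity, so (5) holds weakly across the origin. The Ricci tensor is bounded, by part (a). Elliptic regularity gives successively
$$
g\in W^{2,5/2},\qquad g\in W^{2,10/3},\qquad g\in W^{2,10}\subset C^{1,\alpha}.
$$
The unique spin structure of the punctured ball extends over the origin. The lifted spinor is bounded with bounded gradient, so the Dirac equation also holds weakly across the origin. The bootstrap in Lemma 1 shows that $g$ and $\phi$ are smooth. The deck group acts by isometries, hence smoothly. This gives the orbifold chart. ∎

**Proof of Theorem C(d).** The construction follows the bubble trees of [AC, Ban]. Let $x$ have order $m\ge2$. Choose $\delta$ so that $x$ is the only singular point in $\bar B(x,2\delta)$, and take $x_i'\to x$. Choose $x_i\in B(x_i',\delta)$ with
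$$
a(x_i)\le2\inf_{B(x_i',\delta)}a.
$$
Then $a_i=a(x_i)\to0$. By (7), every accumulation point of $x_i$ has density less than $1$, so $x_i\to x$.

Let $Y$ be the limit at scale $a_i$. Each of its points is a limit of points $y_i$ with $a(y_i)\ge a_i/2$. So every point of $Y$ has order less than $m$. Repeat the construction at the finitely many singular points of $Y$. The orders decrease strictly, so we obtain a finite tree with smooth leaves.

Each $Y$ is a smooth Ricci-flat orbifold, by the proof of (c). It has Euclidean volume growth, and (14) gives $|\mathrm{Rm}|=O(r^{-5/2})$ at infinity. These two conditions yield ALE coordinates [BKN]. Each $Y$ has asymptotic volume ratio in $(0,1)$. The only complete flat manifold with Euclidean volume growth is $\mathbb R^4$, so the leaves are nonflat.

By (14) and the upper volume bound, for large $R$ and small $s$,
$$
\int_{\{Ra_i\le r\le s\}}|\mathrm{Rm}|^2\le C(s+R^{-1}).
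$$
Away from the necks, convergence to $X$ or to one of the bubbles is smooth. The integral $\int|\mathrm{Rm}|^2$ is scale invariant. Letting $i\to\infty$, and then $R\to\infty$ and $s\to0$, proves the energy identity.

Finally, $|\nabla\phi_i|\le C$ before rescaling. So at every bubble scale over $x$ we have $\nabla\phi_i\to0$ and $|\phi_i|\to|\phi_\infty(x)|$. The limit spinor is therefore parallel, with the stated length. If it is nonzero, one of its chiral parts reduces the holonomy to $SU(2)$, so the bubble is hyperkähler. ∎

**Proof of Corollary D.** By (4),
$$
c\le E=4\lambda^2\int_M|\phi|^2\le4\lambda^2\operatorname{vol}M.
$$
Rescale so that $\lambda=1$. The diameter bound and (7) place all these solutions, with any base point, in one class $\mathcal M(n,\kappa)$. Since $|\phi_i|\le1$, volumes converge and $\mathcal H^n(\mathcal S)=0$, we have $\int|\phi_i|^2\to\int_{\mathcal R}|\phi_\infty|^2$. Hence $\phi_\infty\not\equiv0$. ∎
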